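# Ghost-free blue-tilted and chiral tensor spectra in non-minimally coupled Einstein-Chern-Simons gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the primordial tensor spectrum of non-minimally coupled Einstein-Chern-Simons gravity when neither graviton helicity is allowed to become a ghost below a cutoff $\Lambda$. The three blue-tilted models previously proposed for this theory violate this requirement already at horizon crossing. We show that any continuous spectrum above the vacuum level on a finite range of scales, including a power law of arbitrary blue tilt, is nevertheless reproduced to any accuracy by an explicit ghost-free coupling, provided $\Lambda/H$ is large enough. After averaging in $\ln k$, the two helicity spectra can be prescribed separately, so any degree of net circular polarization below unity can be reached. We also find the largest amplification that a ghost-free coupling can produce at fixed $\Lambda/H$, with the exact leading coefficient in the exponent. These results are derived in linear perturbation theory with controlled remainders. Finally, we present a model with a sub-Planckian field range for which, at leading order, $n_{\mathcal S}=0.971$, $r=2\times10^{-4}$ and $n_{\mathcal T}=0.05$.

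## I. Introduction

Inflation accounts for the flatness and homogeneity of the Universe [1], and it stretches the vacuum fluctuations of the metric into a background of gravitational waves. In Einstein gravity with a slowly rolling scalar field, this background is unpolarized and slightly red. A blue tilt or a net circular polarization, if found by polarization experiments, pulsar timing arrays or interferometers, would point to additional interactions during inflation.

One candidate is the gravitational Chern-Simons term [2,3]. It leaves the background and the linear scalar perturbations unchanged, but it gives the two tensor helicities different kinetic terms [4]. Fronimos and Venikoudis [5] combined it with a non-minimal coupling to the Ricci scalar. They reported three models compatible with the Planck data, with $n_{\mathcal T}\simeq(2\text{–}4)\times10^{-4}$ at their main parameter points. However, one helicity becomes a ghost at high momentum [6], and we shall see that in these models it is still a ghost at horizon crossing. When the ghost lies above the cutoff and the coupling varies slowly, the effect on the spectrum is known to be small [7].

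Rapidly varying couplings can do more. Cai, Wang and Piao found nearly opposite oscillations in the two helicity spectra [8]. Fu *et al.* showed that a periodic coupling causes parametric resonance [9], and Peng *et al.* drove the resonance with a heavy field [10]. These two studies obtain peaks or plateaus from Floquet estimates and numerical integration. Both helicities are amplified almost equally, and the polarization oscillates rapidly with scale. More recently, Tasinato argued for growth with $n_{\mathcal T}\simeq2$ after a short parity-violating phase, and left the construction of consistent models open [11].

The aim of this work is to treat the coupling function as arbitrary and to answer two questions.

1. How large can the amplification be without ghosts? Eq. (17) gives the sharp answer.
2. Which spectra can be produced? Starting from the resonance of Ref. [9], we derive the spectrum on a general background, Eqs. (20)–(22). A slowly varying part of the coupling gives the helicities different growth exponents. The result can then be inverted, and Eq. (29) gives the coupling for any prescribed pair of helicity spectra above the vacuum level.

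To our knowledge, neither the sharp bound nor this reconstruction has been obtained before.

Section II presents the framework and the ghost-free condition. Section III derives the maximal amplification, and Sec. IV the reconstruction. In Sec. V two examples are compared with current data [12] and with the Swampland criteria [13]. The conclusions follow in Sec. VI.

## II. Theoretical Framework and the Ghost-Free Condition

We consider the action of Ref. [5],

$$
\mathcal S=\int d^4x\sqrt{-g}\left(\frac{h(\phi)R}{2\kappa^2}-\frac12(\nabla\phi)^2-V(\phi)+\frac18\nu(\phi)R\tilde R\right),\qquad h>0, \tag{1}
$$

on a flat FLRW background with scale factor $a$ and conformal time $\eta$. The tensor amplitude $\psi$ of helicity $\lambda=\pm1$ obeys [4]

$$
\partial_\eta(Z\,\partial_\eta\psi)+k^2Z\psi=0,\qquad Z=a^2h+2\lambda\kappa^2k\,\partial_\eta\nu . \tag{2}
$$

The function $h$ is absorbed by the Einstein-frame variables $a_E=a\sqrt h$, $N=\ln a_E$ and $H_E=\partial_\eta N/a_E$. A prime will denote $d/dN$. In terms of the canonical field $\chi$,

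$$
\epsilon=-\frac{H_E'}{H_E}=\frac{\kappa^2\chi'^2}{2},\qquad \left(\frac{d\chi}{d\phi}\right)^2=\frac1h+\frac{3h_{,\phi}^2}{2\kappa^2h^2}. \tag{3}
$$

The kinetic coefficient becomes

$$
Z=a_E^2w,\qquad w=1+\lambda xy,\qquad x=\frac{k}{a_EH_E},\qquad y=2\kappa^2H_E^2\nu' , \tag{4}
$$

where $x'=-(1-\epsilon)x$ and $(k\eta)'=x$.

We assume only that $0<\epsilon\le\bar\epsilon<1$ and that $\epsilon$ is smooth with bounded derivatives. As usual, inflation is formally extended to all $N$ and the spectrum is read off after freezing. We set $\eta(\infty)=0$, so that $x\le-k\eta\le x/(1-\bar\epsilon)$. Since $\phi(N)$ is monotonic, every profile $y(N)$ comes from a coupling function,

$$
\nu(\phi)=\int^{N(\phi)}\frac{y\,dN}{2\kappa^2H_E^2}. \tag{5}
$$

The theory is trusted for $x\le X$, where the constant $X=\Lambda/H_E$ is large. We call the coupling ghost-free, with margin $\delta$, if

$$
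X\,|y(N)|\le\delta<1\quad\text{for all }N. \tag{6}
$$

Then $w\ge1-\delta$ for both helicities everywhere below the cutoff.

The models of Ref. [5] do not satisfy Eq. (6) for any $X\ge1$. That work uses $r=8|\epsilon_1+\epsilon_3|\sum_\lambda|1+\lambda y|^{-1}$, with Jordan-frame slow-roll indices $\epsilon_{1,3}$ and the same $y$ up to slow-roll corrections. Its values $r=8.1\times10^{-9}$, $0.021$ and $0.0067$ correspond to $|y|\simeq1.6\times10^7$, $6.4$ and $28$. For $|y|<1$ the same formula gives $r\ge0.13$ in all three cases.

To define the spectrum, let $a_*$ and $H_*$ be the values of $a_E$ and $H_E$ at $x=1$, and introduce

$$
\Xi=\sqrt{2k}\,\min(a_E,a_*)\,\big(\psi,\;w\,\partial_\eta\psi/k\big)^T .
$$

Eq. (2) then reads

$$
\Xi'=\begin{pmatrix}1&x/w\\-xw&-1\end{pmatrix}\Xi\quad(x\ge1),\qquad
\Xi'=\begin{pmatrix}0&x/w\\-xw&-2\end{pmatrix}\Xi\quad(x\le1). \tag{7}
$$

Each mode starts at $x=X$ in the positive-frequency state, $\Xi=(w^{-1/2},-iw^{1/2})^T$ up to a phase. The spectra are

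$$
\mathcal P_\lambda=\frac{\kappa^2H_*^2}{\pi^2}|\Xi_1(\infty)|^2,\qquad \mathcal P_{\mathcal T}=\mathcal P_++\mathcal P_- . \tag{8}
$$

Inside the horizon we also use Bogoliubov coefficients, defined by

$$
\psi=\frac{Ae^{-ik\eta}+Be^{ik\eta}}{\sqrt{2kZ}},\qquad \partial_\eta\psi=-ik\,\frac{Ae^{-ik\eta}-Be^{ik\eta}}{\sqrt{2kZ}} . \tag{9}
$$

They satisfy the exact system

$$
\begin{pmatrix}A\\B\end{pmatrix}'=M[f]\begin{pmatrix}A\\B\end{pmatrix},\qquad M[f]=\begin{pmatrix}0&f\\ \bar f&0\end{pmatrix},\qquad f=\left(1+\frac{w'}{2w}\right)e^{2ik\eta}. \tag{10}
$$

Its propagators $U$ belong to $SU(1,1)$. The squeezing parameter $\varrho(U)=\ln\|U\|=\ln\|U^{-1}\|$ is subadditive under products. If $\varrho$ is small, $U$ is within $O(\varrho)$ of a diagonal unitary matrix. Starting from $(1,0)$ one has $|A|=\cosh\varrho$ and $|B|=\sinh\varrho$.

Two estimates will be used repeatedly. First, if $F'=f$ and $|F|\le1/2$ on $[N_a,N_b]$, then

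$$
\varrho(U)\le2|F(N_a)|+2|F(N_b)|+2\int_{N_a}^{N_b}|f||F|^2dN . \tag{11}
$$

To see this, put $E=(1+M[F])/\sqrt{1-|F|^2}\in SU(1,1)$, for which $\varrho(E)=\operatorname{artanh}|F|$. Writing $U=E\,W\,E(N_a)^{-1}$ gives $W'=E^{-1}(M[f]E-E')W$. This generator has an imaginary diagonal, which does not change norms. Its off-diagonal entries have modulus $|f||F|^2/(1-|F|^2)$, and Eq. (11) follows.

Second, let $\tilde U$ be the propagator for $\tilde f=f+F'+e$, and suppose $\|U\|\le K$ along the interval. Then

$$
\|\tilde U-U\|\le2K^3\Delta,\qquad \Delta=2\sup|F|+\int\big[|F|(|f|+|\tilde f|)+|e|\big]dN, \tag{12}
$$

provided $K^2\Delta\le1/2$. Indeed, $Y=U^{-1}\tilde U$ obeys $Y'=U^{-1}M[F'+e]\tilde U$. One integration by parts gives $\sup\|Y-1\|\le K^2\Delta\sup\|Y\|$, which implies Eq. (12).

We finally record the properties of the reference case $\nu=0$. Here $f=e^{2ik\eta}$ has a primitive bounded by $1/x$. By Eq. (11), any evolution within $x\ge x_0\ge2$ has $\varrho=O(1/x_0)$. The Bunch-Davies mode therefore has $(A,B)=(1,0)+O(1/x)$ up to a phase, and we denote its spectrum per helicity by $\mathcal P_0$. For $x\le1$ the norm $|\Xi|$ does not increase, so the forward evolution of $\Xi$ is bounded between any two times.

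In particular, the real linear form $\ell$ that maps $\Xi$ at a fixed $x_0$ to $\Xi_1(\infty)$ is bounded. Its norm is also bounded below. The solution equal to $(1,0)$ at $x=(1-\bar\epsilon)/2$ has $|\Xi_1(\infty)-1|\le\int x\,dN\le1/2$, and the evolution from $x_0$ to that time has a bounded inverse. The vectors $\operatorname{Re}\Xi$ and $\operatorname{Im}\Xi$ of the Bunch-Davies mode are bounded and have determinant $\pm1$ for $x\ge1$. Hence $\mathcal P_0/(\kappa^2H_*^2)$ lies between two positive constants.

## III. Maximal Amplification of Primordial Gravitational Waves

In this section $y(N)$ is any smooth function obeying Eq. (6), and implied constants depend only on $\delta$ and $\bar\epsilon$. We construct an extremal norm, a standard device for switched linear systems [14]. Related bang-bang optima are known for the parametric oscillator [15].

Write a real solution as $\Xi=R\,(\sin\vartheta,\cos\vartheta)^T$ and use $z=k\eta$ as time. For $x\ge1$, Eq. (7) gives

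$$
\begin{aligned}
\frac{d\ln R}{dz}&=p_w+O(1/x),& p_w&=(w^{-1}-w)\sin\vartheta\cos\vartheta,\\
\frac{d\vartheta}{dz}&=\omega_w+O(1/x),& \omega_w&=w^{-1}\cos^2\vartheta+w\sin^2\vartheta .
\end{aligned}\tag{13}
$$

The constraint is $|w-1|\le s$, with $s=\delta x/X$. For $0\le s\le\delta$ define

$$
S(\vartheta,s)=-\int_0^\vartheta\max_{|w-1|\le s}\frac{p_w-\gamma(s)}{\omega_w}\,d\vartheta , \tag{14}
$$

where $\gamma(s)$ is fixed by $S(\pi,s)=0$. The integrand is Lipschitz in $s$ and decreases with $\gamma$ at a rate bounded away from zero. Thus $\gamma(s)$ is unique and Lipschitz, and it is positive for $s>0$. The function $S$ is bounded, $\pi$-periodic in $\vartheta$ and Lipschitz in $s$.

By construction $p_w+\omega_w\partial_\vartheta S\le\gamma$, with equality at the maximizing $w$. Since $|ds/dz|\le1/x$,

$$
\frac{d}{dz}(\ln R+S)\le\gamma(s)+O(1/x), \tag{15}
$$

again with equality, up to $O(1/x)$, at the maximizer.

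We now compute $\gamma$, holding $s$ fixed and omitting the $O(1/x)$ terms. The expression $p_w+\omega_w\partial_\vartheta S$ has the form $c_1/w+c_2w$. Such a function equals its own second derivative with respect to $\ln w$, so it has no positive interior maximum. The maximizer is therefore $w=1\pm s$. With $t=\tan\vartheta$,

$$
\frac{p_w-\gamma}{\omega_w}=\frac{(1-w^2)t-\gamma w(1+t^2)}{1+w^2t^2}.
$$

The difference between its values at $w=1\pm s$ changes sign only at the two roots of $\gamma(1-s^2)t^2-2t-\gamma=0$. The optimal $w$ thus switches twice in each half-turn.

The map $t\mapsto-1/[(1-s^2)t]$ exchanges these roots. It also exchanges the two flows $dt/dz=1/w+wt^2$. The two arcs consequently have the same duration $d$, and the product of their transfer matrices has trace $2-4\sin^2d/(1-s^2)$. On the optimal solution this product has the eigenvalue $-e^{2\gamma d}$, so $\cosh\gamma d=\sin d/\sqrt{1-s^2}$. Any other duration gives an admissible periodic $w$, whose growth rate cannot exceed $\gamma$. Hence

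$$
\gamma(s)=\max_{\arccos s\,\le\, d\,\le\,\pi/2}\ \frac1d\operatorname{arccosh}\frac{\sin d}{\sqrt{1-s^2}} . \tag{16}
$$

Next we integrate Eq. (15) from $x=X$ to $x=1$, using $dz=-dx/(1-\epsilon)$. The remainder contributes $O(\ln X)$. For $x\le1$, Eq. (7) allows only a bounded further growth. This bounds the spectrum from above.

The bound is attained. Fix a large constant $x_0$ and set $y=0$ for $x<x_0$. At $x_0$ choose the direction on which $|\ell|$ is largest, and integrate backwards with $y=\pm\delta/X$ chosen so that $w$ is always the maximizer. There are finitely many switches, because $d\vartheta/dz\ge1-\delta-1/x$ while the switching angles drift at a rate $O(1/X)$.

This real solution saturates Eq. (15). Its initial direction is a combination of the real and imaginary parts of the vacuum data with bounded coefficients, so the quantum mode grows by the same factor up to a constant. Eq. (7) contains $w$ but not $w'$, so the switches can be smoothed with an arbitrarily small effect. For every $k$ and $\lambda$ we have thus shown that

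$$
\boxed{\ \sup_{\nu}\,\ln\frac{\mathcal P_\lambda(k)}{\mathcal P_0(k)}=2\int_0^X\gamma\!\left(\frac{\delta x}{X}\right)\frac{dx}{1-\epsilon}+O(\ln X)\ } \tag{17}
$$

where the supremum runs over all couplings obeying Eq. (6), and $\epsilon$ is evaluated along the history of the mode.

Taking $d=\pi/2$ in Eq. (16), and separately using $\cosh^2\gamma d\ge1+\gamma^2\sin^2d$, gives

$$
\frac2\pi\operatorname{artanh}s\le\gamma(s)\le\frac{s}{\sqrt{1-s^2}} . \tag{18}
$$

The leading term of Eq. (17) is therefore always below $2X/(1-\bar\epsilon)$. Eq. (16) also gives $\gamma=2s/\pi+O(s^2)$, so for small $\delta$ and slow roll this term approaches $(2/\pi)\,\delta\,\Lambda/H_E$.

Nothing was assumed about how fast the coupling varies. In particular, a pulse that acts only near horizon crossing, with $|w-1|\le\delta$, gives a bounded amplification however abrupt it is. This restricts possible realizations of the scenario of Ref. [11].

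## IV. Reconstruction of the Chern-Simons Coupling from the Tensor Spectrum

The optimal coupling of Sec. III is tuned to one wavenumber. To control a whole range of scales we take

$$
y(N)=\frac1\Omega\left[b(N)+\frac{c(N)}{\sqrt\Omega}\cos2\Omega N\right],\qquad X=L\Omega . \tag{19}
$$

Here $\Omega$ is large and $L>1$ is fixed. The functions $b$ and $c$ are smooth and bounded together with their derivatives, and $L\sup|b|<1$. Eq. (6) then holds for large $\Omega$. Implied constants in this section depend on these bounds and on those of the background, but not on $k$ or $\Omega$.

Let $N_k$ be the time at which $x=\Omega$, and define

$$
\boxed{\ G_\lambda(k)=2e^{\Gamma_\lambda}-1,\qquad \Gamma_\lambda=\frac{\pi c^2}{4(1-\epsilon)(1+\lambda b)^2}\bigg|_{N_k}\ } \tag{20}
$$

We shall show that, on any interval $I$ of $\ln k$ of fixed length,

$$
\int_I\left(\frac{\mathcal P_\lambda}{\mathcal P_0}-G_\lambda\right)d\ln k=O(\Omega^{-1/4}). \tag{21}
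$$

When $b\equiv0$ we have $G_+=G_-\equiv G$, and the total spectrum needs no averaging:

$$
\mathcal P_{\mathcal T}(k)=2\mathcal P_0(k)\left[G(k)+O(\Omega^{-1/4})\right]\quad\text{for every }k. \tag{22}
$$

### A. Passage through the resonance

Put $v=x/\Omega$ and $\sigma=\lambda vc/(1+\lambda vb)$. The function $\sigma$ and its derivatives are $O(v)$, and $\int v\,dN=O(1)$. Since $w=(1+\lambda vb)(1+\Omega^{-1/2}\sigma\cos2\Omega N)$, the coefficient in Eq. (10) splits as $f=f_1+g+e$, with

$$
\begin{aligned}
f_1&=\tfrac i2\sqrt\Omega\,\sigma\left(e^{i\Phi_{-1}}-e^{i\Phi_1}\right),\\
g&=\left[1+\tfrac12\big(\ln(1+\lambda vb)\big)'+\tfrac12\sigma^2\sin4\Omega N\right]e^{i\Phi_0},\\
e&=O(\Omega^{-1/2}v).
\end{aligned}\tag{23}
$$

The phases $\Phi_j=2k\eta-2j\Omega N$ satisfy $\Phi_j'=2\Omega(v-j)$ and $\Phi_j''=-2\Omega(1-\epsilon)v$.

Let $N_0$ be the time at which $v=\min(L,3/2)$, and $N_1$ the time at which $x=\Omega^{1/4}$. We first keep only $f_1$ on $[N_0,N_1]$. Its only stationary point is $N_k$. On either side of $N_k$, integration by parts shows that the primitive vanishing at the outer endpoint obeys

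$$
|F|\le C\,\Omega^{-1/2}\left(1+|N-N_k|^{-1}\right). \tag{24}
$$

By Eq. (11), an interval at distance $D\le1$ from $N_k$ has $\varrho=O(\Omega^{-1/2}/D)$, once $D\sqrt\Omega$ exceeds a fixed constant. In the remaining central region $\int|f_1|dN=O(1)$. All propagators of $f_1$ are therefore uniformly bounded.

Near $N_k$ introduce the increasing variable $\tau$ through $\Phi_1=\Phi_1(N_k)-\tau^2$. Then $\tau/\sqrt\Omega$ is a smooth function of $N$, with slope $\sqrt{1-\epsilon}$ at $N_k$. The resonant part of $f_1\,dN$ becomes $\hat m(\tau/\sqrt\Omega)\,e^{-i\tau^2}d\tau$, where $\hat m$ is smooth. Its central value $m=\hat m(0)$ satisfies

$$
\pi|m|^2=\frac{\pi\sigma^2}{4(1-\epsilon)}\bigg|_{N_k}=\Gamma_\lambda .
$$

Consider the window $|\tau|\le\Omega^{1/4}$. The evolution on either side of it has $\varrho=O(\Omega^{-1/4})$. Inside it, $(\hat m-m)e^{-i\tau^2}$ has a primitive of order $\Omega^{-1/2}$, because $\hat m-m$ contains the factor $\tau/\sqrt\Omega$. The $\Phi_{-1}$ term has a primitive of the same order. Since $\int|f_1|dN=O(\Omega^{1/4})$ over the window, Eq. (12) allows both terms to be dropped with an error $O(\Omega^{-1/4})$. What remains is

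$$
\frac{dA}{d\tau}=me^{-i\tau^2}B,\qquad \frac{dB}{d\tau}=\bar me^{i\tau^2}A . \tag{25}
$$

By Eq. (11), extending this system to the whole real line changes $\varrho$ by $O(\Omega^{-1/4})$.

Eq. (25) is the amplifying form of the Landau-Zener problem [16]. Eliminating $B$ gives $A_{\tau\tau}+2i\tau A_\tau=|m|^2A$. The solution with $B(-\infty)=0$ is

$$
A\propto e^{-i\tau^2/2}D_q(\xi),\qquad q=-\tfrac i2|m|^2,\qquad \xi=-\sqrt2\,e^{-i\pi/4}\tau .
$$

For imaginary $q$, the parabolic cylinder function obeys $D_q(\xi)=\xi^qe^{-\xi^2/4}+O(1/|\xi|)$ on the rays $\arg\xi=-\pi/4$ and $3\pi/4$ [17]. These rays correspond to $\tau\to-\infty$ and $\tau\to+\infty$. Hence $|A|^2$ grows by the factor $e^{\pi|m|^2}$. The solution of the $f_1$ system that starts from $(1,0)$ at $N_0$ therefore has

$$
|A|^2+|B|^2=G_\lambda+O(\Omega^{-1/4})\quad\text{at }N_1 . \tag{26}
$$

### B. Subleading terms and horizon crossing

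If $L>3/2$, there is an initial interval of bounded length before $N_0$, which may contain the stationary point of $\Phi_2$. We use van der Corput's estimate [18],

$$
\left|\int\alpha\,e^{i\Phi}dN\right|\le\frac{8}{\sqrt{\min|\Phi''|}}\left(\sup|\alpha|+\int|\alpha'|\,dN\right).
$$

It shows that $g$ has a primitive of order $\Omega^{-1/2}$ on this interval. The same is true of $f_1$, by integration by parts, and of $e$. By Eq. (11), the mode reaches $N_0$ in the state $(1,0)+O(\Omega^{-1/2})$, up to a phase.

On $[N_0,N_1]$ the phases $\Phi_0$ and $\Phi_{\pm2}$ are not stationary, so $g$ has a primitive of order $1/x$. In Eq. (12) this gives

$$
\Delta\le C\,\Omega^{-1/4}+C\int_{N_0}^{N_1}\left(\frac{\sqrt\Omega\,v+1}{\Omega v}+\frac{v}{\sqrt\Omega}\right)dN=O(\Omega^{-1/4}),
$$

since $N_1-N_0=O(\ln\Omega)$. The full propagator thus agrees with that of $f_1$, phases included, up to $O(\Omega^{-1/4})$.

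After $N_1$, the matrices in Eq. (7) differ from those for $\nu=0$ by $O(x^2/\Omega)$, whose integral is $O(\Omega^{-1/2})$. The evolution for $\nu=0$ is bounded, so Gronwall's inequality gives $\Xi_1(\infty)=Au+B\bar u+O(\Omega^{-1/2})$. Here $u$ is the frozen value of the $\nu=0$ solution with data $(1,0)$ at $N_1$. That solution is the Bunch-Davies mode up to a phase and an error $O(\Omega^{-1/4})$. With Eq. (26) we obtain

$$
\frac{\mathcal P_\lambda}{\mathcal P_0}=G_\lambda+2\operatorname{Re}\left(A\bar B\,\frac{u}{\bar u}\right)+O(\Omega^{-1/4}), \tag{27}
$$

where $A$ and $B$ are those of the $f_1$ system at $N_1$.

### C. The interference term

If $b\equiv0$, reversing the helicity sends $f_1\to-f_1$, and hence $(A,B)\to(A,-B)$. The interference terms of the two helicities cancel, which proves Eq. (22).

For general $b$ we compare $k$ with $\tilde k=k+\pi/(2|\eta(N_k)|)$, for which $\ln(\tilde k/k)=O(1/\Omega)$. The resulting changes of $\sigma$, $u$, $N_0$ and $N_1$ affect Eq. (27) only at order $\Omega^{-1/2}$. Apart from these, $f_1$ is multiplied by $e^{i\mu}$, where $\mu=2(\tilde k-k)\eta$. This phase satisfies $\mu'=O(v)$ and $\mu(N_k)=-\pi$.

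Let $J=\operatorname{diag}(1,-1)$, and let $U(N)$ be the propagator of $f_1$ from $N_0$, with $U_1=U(N_1)$. The new propagator is $e^{i\mu J/2}\,UY\,e^{-i\mu(N_0)J/2}$, where

$$
Y'=-\tfrac i2\mu'\,U^{-1}JU\,Y,\qquad Y(N_0)=1 .
$$

Up to $O(\Omega^{-1/4})$, the matrix $U^{-1}JU$ equals $J$ before the resonance window and $U_1^{-1}JU_1$ after it. The window itself has length $O(\Omega^{-1/4})$. Integrating the two pieces gives

$$
\tilde U_1=e^{i\mu(N_k)J/2}\,U_1\,e^{-i\mu(N_k)J/2}+O(\Omega^{-1/4})=JU_1J+O(\Omega^{-1/4}). \tag{28}
$$

The interference term therefore changes sign under $k\to\tilde k$. This map has Jacobian $1+O(1/\Omega)$ in $\ln k$ and moves the ends of $I$ by $O(1/\Omega)$. The integral of the interference term over $I$ thus equals minus itself up to $O(\Omega^{-1/4})$, which proves Eq. (21).

Two limits can be compared with earlier work. For $c=0$ there is no amplification at leading order, in agreement with Ref. [7]. For $b=0$, the Floquet integral of Ref. [9] reduces at small modulation to a power gain $e^{\Gamma}$ with our exponent. The full gain is $2e^\Gamma-1$, consistent with the observation there that the numerical spectrum lies above the Floquet estimate.

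### D. Inversion

Let $G_\pm(k)>1$ be smooth target functions on a finite range of $\ln k$. Extend them smoothly to constants outside that range, and set $\Gamma_\pm=\ln[(1+G_\pm)/2]$. Solving Eq. (20) gives

$$
\boxed{\ b=\frac{\sqrt{\Gamma_-}-\sqrt{\Gamma_+}}{\sqrt{\Gamma_-}+\sqrt{\Gamma_+}},\qquad c=4\sqrt{\frac{1-\epsilon}{\pi}}\;\frac{\sqrt{\Gamma_+\Gamma_-}}{\sqrt{\Gamma_+}+\sqrt{\Gamma_-}}\ } \tag{29}
$$

with $\Gamma_\pm$ evaluated at $k=\Omega\,a_EH_E$. These functions and their derivatives are bounded uniformly in $\Omega$. Moreover $\sup|b|<1$, so an admissible $L>1$ exists. Eqs. (29), (19) and (5) then give a ghost-free $\nu(\phi)$ that realizes both targets in the sense of Eq. (21). There are two consequences.

*Arbitrary blue tilt.* Any continuous spectrum larger than $2\mathcal P_0$ on a closed finite range of $\ln k$ can be uniformly approximated by $2\mathcal P_0G$ with $G>1$ smooth. By Eq. (22), it is then reproduced at every $k$ to any desired accuracy. This includes $\mathcal P_{\mathcal T}\propto k^{n_{\mathcal T}}$ for every $n_{\mathcal T}>0$. Since $b=0$, the ratio $L$ is arbitrary and the margin $\delta=L\sup|c|/\sqrt\Omega$ tends to zero. The tilt is meant as the slope over a finite interval of $\ln k$, because the remainder contains small but rapid ripples.

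*Arbitrary net polarization.* The averaged circular polarization $\Pi=(G_--G_+)/(G_-+G_+)$ can take any value in $(-1,1)$. This remains true at any fixed $L$, since $|\Pi|\to1$ as $c$ grows at fixed $b\ne0$. For slowly varying couplings, by contrast, $\Pi$ is only of order $y$ [7].

## V. Confronting the Reconstructed Models with Observations

The combined Planck, SPT, ACT and BICEP/Keck data give $n_{\mathcal S}=0.9682\pm0.0032$ and $r<0.034$. Adding DESI shifts the index to $0.9728\pm0.0029$ [12]. In units $\kappa=1$ we choose

$$
h=e^{\phi},\qquad V=V_0\,h^2\frac{\chi^2}{\chi^2+\chi_0^2},\qquad \chi(\phi)=\int_0^\phi\sqrt{e^{-\varphi}+\tfrac32}\;d\varphi . \tag{30}
$$

The Einstein-frame potential $V_E=V/h^2$ is the polynomial attractor of Ref. [19], and $h=1$ at its minimum. With $\Sigma=\chi^2+\chi_0^2$, the slow-roll parameters and the number of remaining e-folds are

$$
\epsilon\simeq\frac{2\chi_0^4}{\chi^2\Sigma^2},\qquad \eta_V=\frac{2\chi_0^2(\chi_0^2-3\chi^2)}{\chi^2\Sigma^2},\qquad N_e\simeq\frac{\Sigma^2-\Sigma_{\rm end}^2}{8\chi_0^2}. \tag{31}
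$$

For $(\chi_0,N_e)=(0.04,51)$ the field runs from $\chi=0.898$ to $\chi_{\rm end}\simeq0.127$. At the pivot scale $\epsilon=9.7\times10^{-6}$ and $\eta_V=-0.0147$. Hence $n_{\mathcal S}=1-6\epsilon+2\eta_V=0.9706$, within one standard deviation of both measurements. The normalization $\mathcal P_\zeta=2.1\times10^{-9}$ fixes $V_0=4.8\times10^{-12}$ and $H_E=1.3\times10^{-6}$.

The Swampland criteria were imposed in Ref. [5] in the Jordan frame, as $|\Delta\phi|<1$ and $|V_{,\phi}|/V>1$. Both hold here, since $|\Delta\phi|\le\sqrt{2/3}\,|\Delta\chi|<0.74$ and $V_{,\phi}/V>2$. The distance criterion also holds for the canonical field $\chi$. The gradient criterion fails for $V_E$, as it does in any slow-roll model. The Lyth relation [20] becomes $|\chi'|=\sqrt{r/(8G)}$.

Linear theory allows any $\Omega$, but the produced gravitons react on the inflaton [21]. The following are estimates and are not covered by the derivations above. Gravitons are created at momentum $p=\Omega H_E$ with occupation numbers $n_\lambda=(G_\lambda-1)/2$. They drain a power $\sum_\lambda n_\lambda H_Ep^4/(2\pi^2)$ per unit volume, to be compared with $3H_E\dot\chi^2=3H_E^5/(4\pi^2\mathcal P_\zeta)$. Treating pair creation as white noise in the inflaton equation, with variance $n_\lambda(n_\lambda+1)$ per mode, gives a correction to the scalar spectrum. The two relative effects are

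$$
\mathcal B\sim\frac23\,\Omega^4\mathcal P_\zeta\sum_\lambda n_\lambda,\qquad \frac{\delta\mathcal P_\zeta}{\mathcal P_\zeta}\sim\frac{4\pi}{3}\,\Omega^5\mathcal P_\zeta\sum_\lambda n_\lambda(n_\lambda+1). \tag{32}
$$

We therefore use moderate values of $\Omega$. The tensor quantities below are the leading-order values from Eq. (20). We have not evaluated the constants in the remainder, so no rigorous error bar is claimed at these values of $\Omega$.

### A. Modulated trigonometric coupling

Take $b=0$, $\Omega=15$ and $L=4$. Prescribe $G=1.05\,(k/k_1)^{0.05}$ from $k_1=10^{-4}\,{\rm Mpc}^{-1}$ to $1\,{\rm Mpc}^{-1}$, and switch $c$ off smoothly outside this range. At leading order the coupling is

$$
\nu(\phi)\simeq\frac{\sin\big(2\Omega N(\phi)\big)}{2H_E^2\,\Omega^{5/2}}\sqrt{\frac1\pi\ln\frac{1+G(\Omega a_EH_E)}{2}} . \tag{33}
$$

The vacuum tilt $-2\epsilon$ is negligible, so $n_{\mathcal T}=0.05$ over four decades of scale. This is more than a hundred times the main values of Ref. [5]. At $k=0.05\,{\rm Mpc}^{-1}$ one has $G=1.43$ and $r=16\epsilon G=2.2\times10^{-4}$.

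The largest gain is $G=1.66$, for which $c=0.60$. Thus $|y|\le0.0105$, and Eq. (6) holds with $\delta\simeq0.62$ up to $\Lambda=60H_E$, twice the driving frequency. Eq. (32) gives $\mathcal B\lesssim10^{-4}$, a scalar correction below one percent, and a shift of $n_{\mathcal S}$ of at most about $10^{-3}$.

### B. Mixed linear and trigonometric coupling

For a polarized signal on small scales, take $\Omega=50$ and $L=2$. Let $(b,c)=(0.2,1.4)$ for a few e-folds around $N_e=25$, with both functions vanishing elsewhere. Eq. (20) gives $\Gamma_-=2.41$ and $\Gamma_+=1.07$, so that $G_-=21$, $G_+=4.8$ and $\Pi=0.63$.

Here $|y|\le0.008$ and $\delta=0.80$. A slowly varying coupling of this size would give a polarization of order one percent. At that epoch $\mathcal P_\zeta\simeq7\times10^{-10}$, and Eq. (32) gives $\mathcal B\sim0.04$. The sourced scalar power is of order $10^{-7}$, on scales far smaller than those probed by the microwave background.

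## VI. Conclusions

We have examined the tensor spectrum of non-minimally coupled Einstein-Chern-Simons gravity under the requirement that no ghost appears below the cutoff. This requirement excludes the blue-tilted models of Ref. [5], and it limits the amplification to the sharp value in Eq. (17).

For sufficiently large $\Lambda/H_E$, it does not restrict the shape of the spectrum above the vacuum level. Eq. (29) gives a coupling for any blue tilt on a finite range of scales and for any degree of net circular polarization below unity. The background and the linear scalar spectrum are left unchanged. A model with a sub-Planckian field range fits the current values of $n_{\mathcal S}$ and $r$ with $n_{\mathcal T}=0.05$ at leading order.

These results concern linear perturbations that start in the vacuum at the cutoff. The couplings are reconstructed from the desired spectrum and are not derived from an ultraviolet theory. Nonlinear effects were only estimated, and they are expected to limit the gain available in a realistic model. A one-loop calculation of the scalar spectrum would make that limit precise.

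### Data Availability Statement

This work is analytical and generated no data.
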